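\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cdSets}{\mathbf{cdSets}}
\newcommand{\Oper}{\mathbf{Operads}}
\newcommand{\cOper}{\mathbf{cOperads}}
\newcommand{\w}{\overline{w}}
\newcommand{\W}{\overline{W}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A direct rectification of closed dendroidal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

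\begin{abstract}
We give a short proof of Moerdijk's theorem that closed dendroidal sets and unital simplicial operads carry Quillen equivalent model structures. We compute the spaces of operations in the Boardman--Vogt resolution of a Segal object, and derive from this both the model structure on closed dendroidal sets and the equivalence. The proof uses no tensor products of trees, no complete Segal spaces, and no earlier rectification theorem for $\infty$-operads or $\infty$-categories.
\end{abstract}

\maketitle

\section*{Introduction}

A simplicial coloured operad is \emph{unital}, or \emph{closed}, when it has exactly one nullary operation of each colour. Moerdijk \cite{M} showed that the homotopy theory of such operads is modelled by closed dendroidal sets, the presheaves on the category of trees without leaves. Our purpose is to reach his theorem by a shorter route. In terminology recalled below, it reads as follows (see Proposition \ref{reedy} and Theorem \ref{main}).

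\begin{theorem*}
\leavevmode
\begin{enumerate}
\item[(a)] Closed simplicial operads form a model category with the Dwyer--Kan equivalences as weak equivalences and the Reedy fibrations as fibrations.
\item[(b)] Closed dendroidal sets form a model category with the normal monomorphisms as cofibrations and the unital $\infty$-operads as fibrant objects.
\item[(c)] The modified Boardman--Vogt resolution induces a Quillen equivalence $\w_!:\cdSets\rightleftarrows\cOper:\w^*$ between these model categories.
\end{enumerate}
\end{theorem*}

The proof in \cite{M} obtains (b) from the tensor product of trees, through an analysis of shuffles and a lifting theorem for root horns. It then compares several model categories of open and closed complete Segal spaces, and finally deduces (c) from the equivalence between dendroidal sets and simplicial operads proved by Cisinski and Moerdijk in \cite{CM1,CM2,CM3}. Dubey and Liu \cite{DL} have since proved directly that complete Segal presheaves on closed trees model unital $\infty$-operads. That comparison involves neither strictly unital operads nor the model structure in (b).

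Our proof rests on one computation, Theorem \ref{computation}. Let $Y$ be a simplicial object in closed dendroidal sets which has a discrete set of colours and satisfies the Segal condition. Then the space of $n$-ary operations of $\w_!Y$ is weakly equivalent to the value of $Y$ at the $n$-corolla. We \emph{define} the weak equivalences of closed dendroidal sets to be the maps which $\w_!$ sends to weak equivalences. The computation, applied to a $Y$ built from a fibrant operad, shows that the counit is a weak equivalence, and this gives (c). Applied to a $Y$ built from a unital $\infty$-operad, it identifies the fibrant objects. To build this second $Y$ we use the cartesian product with a codiscrete object, whose dendrices are just labellings. The required horn fillings then come from inserting one letter into a word.

Several ingredients are known. The definitions, the right adjoint in Lemma \ref{open} and the cubical attaching maps in Proposition \ref{cells} come from \cite{M}; we include proofs of the latter two. For one colour, the Reedy structure is due to Fresse \cite{F}. Our normal forms are the closed version of the necklaces of Dugger and Spivak \cite{DS} and of Bonventre and Pereira \cite[Theorem B]{BP}, and the contraction by shrinking lengths is that of Boardman and Vogt \cite{BV}. Preoperads were introduced in \cite{CM2}, and the homotopy coherent realization of their categorical analogues is studied in \cite{MRR}. Resolutions by codiscrete groupoids occur in \cite{JT}. Defining weak equivalences through the left adjoint follows Lurie's treatment of the Joyal model structure \cite[\S2.2.5]{L}. For the method of pairing cells see \cite{Moss,Ba}, and for a simplicial relative of Proposition \ref{via}(a) see \cite[Lemma A.5]{C}.

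The paper is arranged as follows. Section \ref{s1} proves (a). Section \ref{s2} fixes the notation for closed trees, and Section \ref{s3} contains the horn fillings. In Section \ref{s4} we describe the operations of $\w_!X$, and in Section \ref{s5} we determine their homotopy type. Section \ref{s6} proves (b) and (c). The further results of \cite{M}, on the monoidal structure and on weakly unital operads, are not treated here.

We assume the basic theory of simplicial sets and model categories \cite{H}, and the skeletal filtration of presheaves on trees. Beyond this we quote two results, both stated where they are needed: the existence of the model structure on all simplicial operads, and Smith's existence theorem for model structures.

\tableofcontents

\section{Closed operads and Reedy fibrations}\label{s1}

Operads will be symmetric, coloured and simplicial unless we say otherwise. They form a category $\Oper$, and $\cOper$ is the full subcategory of those for which every space of nullary operations is a point, called a \emph{constant}. Both categories are defined by finite limit theories, hence are locally presentable. We write $P(n)$ for the disjoint union of all the spaces $P(c_1,\dots,c_n;c)$.

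A map of operads is a \emph{local} fibration, trivial fibration or weak equivalence if it is such a map on each space of operations. It is a \emph{weak equivalence}, or Dwyer--Kan equivalence, if it is a local weak equivalence and is essentially surjective on the categories of components of unary operations. It is a \emph{fibration} if it is a local fibration and an isofibration on these categories. We use the following result.

\begin{theorem}[{\cite[1.14--1.21]{CM3}}]\label{CM}
These classes define a model structure on $\Oper$. The trivial fibrations are the local trivial fibrations which are surjective on colours. There is a set $\mathcal B$ of trivial cofibrations between simplicial categories such that a local fibration is a fibration if and only if it has the right lifting property (RLP) with respect to $\mathcal B$.
\end{theorem}

Let $P$ be closed. Its \emph{open part} $P^\circ$ is obtained by discarding the constants. For $p\in P(c_1,\dots,c_n;c)$ and $I\subseteq\{1,\dots,n\}$, let $p|_I\in P(c_I;c)$ be the result of inserting constants at the inputs outside $I$.

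\begin{lemma}\label{open}
The functor $(-)^\circ\colon\cOper\to\Oper$ preserves colimits.
\end{lemma}

\begin{proof}
We exhibit a right adjoint. For an operad $Q$, define a closed operad $Q^+$ with the same colours by
\[
Q^+(c_1,\dots,c_n;c)=\prod_{\emptyset\ne I\subseteq\{1,\dots,n\}}Q(c_I;c).
\]
The component of a composite $p\circ(q^1,\dots,q^n)$ at a nonempty set of inputs $J_1\amalg\dots\amalg J_n$ is $p_I\circ(q^i_{J_i})_{i\in I}$, where $I=\{i:J_i\neq\emptyset\}$. The operad axioms follow from those for $Q$. A map $\varphi\colon P^\circ\to Q$ gives the map $P\to Q^+$ sending $p$ to $(\varphi(p|_I))_I$. Conversely, a map $P\to Q^+$ commutes with the insertion of constants, so it is of this form for a unique $\varphi$, namely its component at the full set of inputs.
\end{proof}

For $\vec c=(c_1,\dots,c_n)$ with $n\geq1$, let $P^-(\vec c;c)$ be the limit of the spaces $P(c_I;c)$ over the proper subsets $I$. The \emph{matching maps} of a map $f\colon P\to Q$ of closed operads are the maps
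\[
P(\vec c;c)\longrightarrow P^-(\vec c;c)\times_{Q^-(f\vec c;fc)}Q(f\vec c;fc).
\]
We call $f$ a \emph{Reedy fibration} if it is a fibration and its matching maps are Kan fibrations.

For simplicial sets $K\subseteq L$, let $C_n[K,L]$ be the following closed operad with colours $0,\dots,n$. The space of operations from a nonempty sequence of distinct nonzero colours to $0$ is $K$ if the sequence has length $n$, and $L$ otherwise. The only other operations are identities and constants. Permutations and insertions of constants act on these spaces by identities and by the inclusion $K\subseteq L$. Put $C_n[L]=C_n[L,L]$. Then $f$ has the RLP with respect to
\begin{equation}\label{gen}
C_n[K,L]\longrightarrow C_n[L]
\end{equation}
if and only if its $n$-ary matching maps have the RLP with respect to $K\subseteq L$. On open parts, \eqref{gen} is a pushout of the map from the free operad on a space $K$ of operations $(1,\dots,n)\to0$ to the free operad on $L$.

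\begin{proposition}\label{reedy}
The weak equivalences and the Reedy fibrations define a combinatorial model structure on $\cOper$. The map \eqref{gen} is a cofibration, which is trivial if $K\subseteq L$ is anodyne. Every closed operad has a fibrant replacement with the same colours.
\end{proposition}

\begin{proof}
Let $\mathcal I$ consist of the maps \eqref{gen} for $\partial\Delta[m]\subseteq\Delta[m]$, and of the map from the empty operad to the free closed operad on one colour. Let $\mathcal J$ consist of the maps \eqref{gen} for horn inclusions, and of the maps in $\mathcal B$ with constants adjoined.

The matching maps of $f$ are the usual ones for the cubical diagrams $I\mapsto P(c_I;c)$. So if they are Kan fibrations, then $f$ is a local fibration, and they are all trivial if and only if $f$ is a local weak equivalence \cite[\S5.1]{H}. By Theorem \ref{CM}, the maps with the RLP with respect to $\mathcal J$ are therefore the Reedy fibrations. Likewise, those with the RLP with respect to $\mathcal I$ are the Reedy fibrations which are weak equivalences.

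The open part of a map in $\mathcal J$ is a trivial cofibration in $\Oper$. By Lemma \ref{open}, so is the open part of any relative $\mathcal J$-cell complex. Hence such a complex is a weak equivalence, and the recognition theorem \cite[Theorem 2.1.19]{H} gives the model structure. The second assertion follows from the lifting property of \eqref{gen}. For the third, apply the small object argument to the maps \eqref{gen} for horn inclusions. These do not change the colours, and the isofibration condition is automatic for a map to the terminal operad.
\end{proof}

From now on $\cOper$ carries this model structure.

\section{Closed trees and closed dendroidal sets}\label{s2}

We identify a closed tree with its poset of edges, ordered towards the root. Thus a \emph{tree} is a finite poset $T$ with a largest element, the \emph{root}, in which every set $\{s:s\ge t\}$ is a chain. The minimal edges, which carry the stumps, will be called \emph{tips}. An edge is \emph{very inner} if it is neither a tip nor the root, and $D(T)$ is the set of these edges. We write $\eta$ for the tree with one edge, and $C_n$ for the corolla consisting of a root and $n\ge1$ further edges which are tips.

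The closed operad generated by $T$ has one operation $(e_1,\dots,e_n)\to e$ whenever the $e_i$ are pairwise incomparable and $e_i\leq e$, and no others. A \emph{morphism} of trees is a map of these operads. Equivalently, it is a monotone map which sends incomparable pairs to incomparable pairs (cf.\ \cite[\S2]{DL}). This describes the category $\Omega_{cl}$ of \cite{M}.

A \emph{subtree} is any subset with a largest element. Every morphism is a surjection followed by the inclusion of a subtree, and its fibres are chains. A \emph{unary vertex} is a pair $a<b$ in which $a$ is the largest element of $\{t:t<b\}$. Up to isomorphism, the surjections out of $T$ are the maps which collapse an arbitrary set of unary vertices.

The category of presheaves on $\Omega_{cl}$ is denoted $\cdSets$, and we identify trees with representable presheaves. Elements of $X(T)$ are called \emph{dendrices}, and elements of $X(\eta)$ \emph{colours}. A dendrex is \emph{degenerate} if it is pulled back along a non-invertible surjection. The \emph{boundary} $\partial T$ is the union of the proper subtrees of $T$. A monomorphism $A\to B$ is \emph{normal} if each $\Aut(T)$ acts freely on $B(T)\setminus A(T)$, and $B$ is normal if $\emptyset\to B$ is. Trees are normal, any object mapping to a normal one is normal, and any monomorphism into a normal object is normal.

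Every set-theoretic section of a surjection of trees is a morphism, so the Eilenberg--Zilber lemma and the skeletal filtration work as usual (see \cite{BM} and \cite[Chapter 3]{HM}). We use them in the following form.
\begin{enumerate}
\item[(E1)] Every dendrex is $\sigma^*y$ for a surjection $\sigma$ and a nondegenerate $y$. The set of vertices collapsed by $\sigma$ is unique, and $\sigma$ determines $y$.
\item[(E2)] Let $B$ be normal and $A\subseteq B$. If $x\colon T\to B$ is nondegenerate, does not lie in $A$, and maps $\partial T$ into $A$, then the union of $A$ and the image of $x$ is $A\amalg_{\partial T}T$. The normal monomorphisms are the relative cell complexes on the maps $\partial T\to T$.
\end{enumerate}
A \emph{trivial fibration} in $\cdSets$ is a map with the RLP with respect to all $\partial T\to T$.

\begin{definition}
For $e\in D(T)$, the \emph{very inner horn} $\Lambda^eT$ is the union of the subtrees which omit some edge other than $e$. The saturation of the inclusions $\Lambda^eT\to T$ is the class of very inner anodyne, or \emph{via}, morphisms. A \emph{very inner fibration} is a map with the RLP with respect to these. An object $X$ is a \emph{unital $\infty$-operad} if its map to the terminal object is a very inner fibration.
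\end{definition}

Via morphisms are normal monomorphisms, and are bijective on colours.

Finally, a set $J\subseteq D(T)$ cuts $T$ into subtrees called \emph{beads}. There is one for each $j$ which is in $J$ or is the root. It consists of the edges $t\le j$ such that no element of $J$ lies strictly between $t$ and $j$. Let $T^J\subseteq T$ be the union of the beads in $\cdSets$, and put $X(T^J)=\Hom(T^J,X)$. An element of $X(T^J)$ is a family of dendrices, one for each bead, whose colours agree at the edges in $J$. For $J=\{e\}$ we write $T^e$; its two beads are $\{t:t\le e\}$ and $\{t:t\not<e\}$.

\section{Two families of via morphisms}\label{s3}

For $k\ge0$, let $E_k$ be the closed dendroidal set for which $E_k(T)$ is the set of all functions $T\to[k]=\{0,\dots,k\}$. These form a cosimplicial object, and $E_0$ is terminal. For $K\subseteq\Delta[k]$, let $E_K\subseteq E_k$ consist of the functions whose set of values spans a simplex of $K$. It is the colimit of the $E_j$ over the faces $\Delta[j]$ of $K$. All products below are cartesian.

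\begin{proposition}\label{via}
The following inclusions are via morphisms:
\begin{enumerate}
\item[(a)] $\partial T\times E_k\,\cup\, T\times E_{\Lambda^i[k]}\to T\times E_k$, for $T\ne\eta$, $k\geq1$ and $0\le i\le k$;
\item[(b)] $T^e\times E_k\,\cup\, T\times E_{\partial\Delta[k]}\to T\times E_k$, for $e\in D(T)$ and $k\ge0$.
\end{enumerate}
In particular, $T^e\to T$ is via.
\end{proposition}

\begin{proof}
A dendrex of the normal object $T\times E_k$ is a morphism $S\to T$ together with a labelling of $S$ by letters from $[k]$. Reading the labels on the fibre over $t$ in increasing order gives a word $w_t$. The family $(w_t)_{t\in T}$ determines the dendrex up to isomorphism. A family occurs precisely when its \emph{support}, the set of $t$ with $w_t$ nonempty, is a subtree. Faces are obtained by deleting letters, and a dendrex is degenerate precisely when one of its words has two equal adjacent letters.

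Let $A$ be the domain of the inclusion. We shall divide the nondegenerate dendrices outside $A$ into pairs $(u,u^+)$, where $u^+$ arises from $u$ by inserting one letter, which is a very inner edge of $u^+$. We shall also assign a natural number $\rho(u)$ to each pair, in such a way that
\begin{itemize}
\item[($\dagger$)] if deleting some other letter from $u^+$ yields the first member $z$ of a pair, then $\rho(z)<\rho(u)$.
\end{itemize}
This suffices. Indeed, list the pairs by the number of letters in $u$ and then by $\rho(u)$, breaking ties arbitrarily. Let $z$ be a face of $u^+$ obtained by deleting a letter other than the inserted one, and suppose $z$ is not in $A$. It has as many letters as $u$. If $z$ is degenerate or is a second member, then it comes from a pair whose first member is shorter than $u$. Otherwise ($\dagger$) applies. In either case $z$ comes from an earlier pair. So if we adjoin the pairs to $A$ in order, the horn of $u^+$ at the inserted letter is present when we reach $(u,u^+)$. By (E2), adjoining $u$ and then $u^+$ is a pushout of this very inner horn inclusion.

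(a) A dendrex lies outside $A$ if and only if all its words are nonempty and every letter other than $i$ occurs. Since $k\ge1$, some word then differs from the one-letter word $i$. Enumerate the edges of $T$ in any way. Let $t$ be the last edge with $w_t\neq i$, and let $\rho$ be its position in the enumeration.

If $t$ is not the root, pair $w_t=v$ with $w_t=vi$, where $v$ is nonempty and does not end in $i$. If $t$ is the root, pair $w_t=v$ with $w_t=iv$, where $v$ is nonempty and does not begin with $i$. The other words stay the same. This changes neither $t$ nor the conditions for lying outside $A$. The inserted letter is very inner: it has $v$ on one side, and on the other the word at the root in the first case, or the word at a tip in the second.

Let $z$ be as in ($\dagger$). Its words are nonempty, so those after $t$ in the enumeration still equal $i$. Its word at $t$ still ends (or begins) with the inserted letter. As $z$ is a first member, that word must equal $i$. Hence $\rho(z)<\rho(u)$.

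(b) A dendrex lies outside $A$ if and only if every letter occurs and its support contains both an edge $<e$ and an edge $\not\le e$. The largest element of the support is then $>e$. Concatenate the words $w_t$ for $t>e$ in increasing order. Let $a$ be the first letter of the result, and let $\rho$ be its length.

Pair $w_e=v$ with $w_e=va$, where $v$ is possibly empty and does not end in $a$. This changes neither $a$ nor the conditions for lying outside $A$, and the inserted letter is very inner. If $z$ is as in ($\dagger$), its word at $e$ still ends in $a$. As $z$ is a first member, the deleted letter must have belonged to a word $w_t$ with $t>e$. Hence $\rho(z)<\rho(u)$.

The last assertion is the case $k=0$ of (b).
\end{proof}

\section{Normal forms in the Boardman--Vogt resolution}\label{s4}

We recall the functor $\W\colon\Omega_{cl}\to\cOper$ of \cite{M}. The colours of $\W(T)$ are the edges of $T$. Pairwise incomparable edges $e_1,\dots,e_n\le e$, with $n\ge1$, span a subtree
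\[
\langle\vec e;e\rangle=\{d: e_i\le d\le e\text{ for some }i\},
\]
and $\W(T)(\vec e;e)=\Delta[1]^{D(\langle\vec e;e\rangle)}$. All other spaces of positive arity are empty. The coordinates of these cubes are called \emph{lengths}. Composing two non-identity operations of positive arity gives length $1$ to the edge along which they are composed. Inserting a constant forgets the lengths of the edges which drop out of the span. A morphism $f$ of trees acts on lengths by
\begin{equation}\label{push}
(f_*t)(d)=\max\{t(d'):f(d')=d\},\qquad \max\emptyset=0.
\end{equation}
Left Kan extension gives the adjoint pair $\w_!:\cdSets\rightleftarrows\cOper:\w^*$. Both functors preserve the set of colours.

An \emph{$n$-tree}, for $n\ge1$, is a tree whose tips are numbered $1,\dots,n$; in particular, $\eta$ is a $1$-tree. Morphisms of $n$-trees preserve the root and the numbered tips. There are no nontrivial automorphisms, because every edge lies on the chain from some tip to the root. Let $\TT_n$ be a skeleton of the category of $n$-trees. It has $C_n$ as an initial object.

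Let $H$ be a finite chain with least element $0$. Formula \eqref{push} makes $T\mapsto H^{D(T)}$ a functor on $\TT_n$. For $X$ in $\cdSets$ we put
\[
V_n(X,H)=\int^{T\in\TT_n}X(T)\times H^{D(T)} .
\]
This is the set of triples $(T,x,t)$ modulo the relation $(S,f^*x,s)\sim(T,x,f_*s)$. Let $\LL=\LL_n(H)$ be the category of pairs $(T,t)$ with $T\in\TT_n$ and $t\in H^{D(T)}$ nowhere zero. Its morphisms $(S,s)\to(T,t)$ are the surjections $\sigma$ of $n$-trees with $\sigma_*s=t$. Thus the morphisms out of $(S,s)$ correspond to the sets of unary vertices of $S$.

We call a presheaf \emph{free} on a set of its elements if each element is the pullback of exactly one of them along exactly one morphism. Such a presheaf is a sum of representables, and its colimit is the set of generators.

\begin{lemma}\label{coend}
The set $V_n(X,H)$ is the colimit of the presheaf $(T,t)\mapsto X(T)$ on $\LL$, and this presheaf is free on the nondegenerate dendrices.
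\end{lemma}

\begin{proof}
Given $(T,x,t)$, delete the very inner edges of length $0$ to obtain $T'\subseteq T$. Then $(T,x,t)\sim(T',x|_{T'},t|_{T'})$. By \eqref{push}, any $f\colon S\to T$ with $f_*s=t$ restricts to a surjection $S'\to T'$ which is a morphism in $\LL$. So this construction is inverse to the evident map from the colimit to $V_n(X,H)$. Freeness is (E1).
\end{proof}

For the rest of the section, fix a simplicial degree $m$ and let $H=\Delta[1]_m$. This is a chain with least element $0$ and greatest element $1$. An element $t\in H^{D(T)}$ is an operation of $\W(T)_m$ from the tips to the root. Its image under $\w_!x$, for $x\in X(T)$, defines a natural map
\[
\theta\colon V_n(X,H)\longrightarrow \w_!X(n)_m .
\]

\begin{lemma}\label{free}
The operad of sets $(\w_!X)^\circ_m$ is free on the collection of triples $(T,x,t)$ with $T\ne\eta$, $x$ nondegenerate, and $t$ taking neither of the values $0$ and $1$. Here $\Sigma_n$ acts by renumbering the tips, and a triple represents the operation $\theta(T,x,t)$.
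\end{lemma}

\begin{proof}
The sets $V_n(X,H\setminus\{1\})$ form a collection with colours $X(\eta)$. It is pointed by the unary elements with $T=\eta$. Let $F(X)$ be the operad freely generated by this collection, with the base points as identities. By Lemma \ref{coend}, it is the free operad described in the statement.

The map $\theta$ induces a natural map $F(X)\to(\w_!X)^\circ_m$. Both sides preserve colimits in $X$. For the left side this holds because coends and the free operad functor do; for the right side it follows from Lemma \ref{open}. So we may assume that $X$ is a tree $S$. A morphism from an $n$-tree to $S$ is a choice of a span $\langle\vec e;e\rangle$ in $S$ together with a morphism of $n$-trees into that span. By the Yoneda lemma,
\[
V_n(S,H\setminus\{1\})=\coprod_{(\vec e;e)}(H\setminus\{1\})^{D(\langle\vec e;e\rangle)} .
\]
These are the operations of $\W(S)^\circ_m$ without edges of length $1$. Every non-identity operation of $\W(S)^\circ_m$ is uniquely a composite of non-identity operations of this kind, found by cutting at its edges of length $1$.
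\end{proof}

For $(T,t)$ in $\LL$, write $T^t$ for $T^J$ with $J=t^{-1}(1)$.

\begin{proposition}\label{necklace}
The set $\w_!X(n)_m$ is, naturally in $X$, the colimit of the presheaf $(T,t)\mapsto X(T^t)$ on $\LL$. This presheaf is free, and $\theta$ is induced by the restriction maps $X(T)\to X(T^t)$.
\end{proposition}

\begin{proof}
Let $\sigma\colon(S,s)\to(T,t)$ be a morphism in $\LL$. By \eqref{push}, the root, tips and edges of length $1$ of $S$ together map onto the corresponding set of edges of $T$. Hence $\sigma$ maps each bead of $S^s$ onto a bead of $T^t$ or onto a single edge. In particular $\sigma(S^s)\subseteq T^t$, so we do have a presheaf.

Each unary vertex of $S$ belongs to exactly one bead. So choosing a morphism out of $(S,s)$ amounts to choosing a surjection out of each bead. An element of $X(S^s)$ descends along the morphism if and only if its restriction to each bead descends. By (E1), applied bead by bead, the presheaf is free on the elements $x\in X(T^t)$ which are nondegenerate on every bead.

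Send $x\in X(T^t)$ to the composite of the operations $\theta(B,x|_B,t|_B)$ over the beads $B$. This is compatible with the morphisms of $\LL$, a collapsed bead contributing an identity. It therefore defines a natural map from the colimit to $\w_!X(n)_m$.

By Lemma \ref{free}, a non-identity element of $\w_!X(n)_m$ is a tree of generators with numbered inputs. Graft the trees of these generators together, and give length $1$ to the grafting edges. This is a bijection onto the triples $(T,x,t)$ with $T\neq\eta$, $(T,t)\in\LL$, and $x\in X(T^t)$ nondegenerate on every bead. The identities correspond to $T=\eta$. So our map is bijective. The last assertion holds because the operation $t$ of $\W(T)_m$ is the composite of its restrictions to the beads.
\end{proof}

\begin{proposition}\label{cells}
Let $T\ne\eta$ be a tree with $n$ tips, and let $L=\Delta[1]^{D(T)}$. For $A=\partial T$ or $A=\Lambda^eT$, the map $\w_!A\to\W(T)$ is a pushout of $C_n[K,L]\to C_n[L]$. In the first case $K$ is the boundary of the cube $L$. In the second it is the union of all facets except $t(e)=0$.

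Consequently, $\w_!$ sends normal monomorphisms to cofibrations and via morphisms to trivial cofibrations.
\end{proposition}

\begin{proof}
Number the tips, and let $C_n[L]\to\W(T)$ classify the cube of operations from the tips to the root. By Lemma \ref{free}, $\W(T)^\circ_m$ is obtained from $(\w_!A)^\circ_m$ by freely adjoining the generators carried by $T$ and, for the horn, those carried by $T\setminus\{e\}$. Up to renumbering the tips, these are exactly the elements of $L_m\setminus K_m$. The operations in $K_m$, and the non-constant operations obtained from $L_m$ by inserting at least one constant, are composites of the other generators. So $C_n[K,L]$ maps into $\w_!A$, and the resulting square is a pushout on open parts in every degree. By Lemma \ref{open} it is a pushout in $\cOper$.

For the horn, $K\subseteq L$ is anodyne. The remaining boundary inclusion $\emptyset\to\eta$ is sent to a generating cofibration. So the last assertion follows from Proposition \ref{reedy}.
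\end{proof}

\section{Rectification of Segal preoperads}\label{s5}

A \emph{preoperad} is a simplicial object $Y$ in $\cdSets$ whose simplicial set of colours is discrete. For $A$ in $\cdSets$, we write $Y(A)$ for the simplicial set $k\mapsto\Hom(A,Y_k)$. Since $Y(\eta)$ is discrete, $Y(T^J)$ is a disjoint union, over the colourings of $J$, of products of summands of the spaces $Y(B)$ for the beads $B$.

We call $Y$ \emph{Segal} if all the maps $Y(T)\to Y(T^J)$ are weak equivalences. By the description just given, one can cut one edge at a time, so it suffices to check this for the maps $Y(T)\to Y(T^e)$. We call $Y$ \emph{Reedy fibrant} if $Y(T)\to Y(\partial T)$ is a Kan fibration for every $T\neq\eta$.

Let $\w_!Y$ be the diagonal of $k\mapsto\w_!Y_k$. It is a closed operad with colours $Y(\eta)$. Objects of $\cdSets$ are regarded as constant preoperads. Since $D(C_n)$ is empty, $\theta$ gives a natural map $Y(C_n)\to\w_!Y(n)$, which lies over $Y(\eta)^{n+1}$.

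\begin{theorem}\label{computation}
\leavevmode
\begin{enumerate}
\item[(a)] If a map of preoperads $Y\to Y'$ is a weak equivalence at every tree, then $\w_!Y\to\w_!Y'$ is a weak equivalence.
\item[(b)] If $Y$ is Segal, then $Y(C_n)\to\w_!Y(n)$ is a weak equivalence for all $n\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a free presheaf of sets, each component of the category of elements has a terminal object, so the map from the homotopy colimit to the colimit is a weak equivalence. By taking diagonals, the same holds for a simplicial presheaf which is free in each degree. Hence an objectwise weak equivalence between two such simplicial presheaves induces a weak equivalence on colimits. We apply this on $\LL_n(\Delta[1]_m)$, for fixed $n$ and $m$. The presheaves $(T,t)\mapsto Y(T)$ and $(T,t)\mapsto Y(T^t)$ are degreewise free by Lemma \ref{coend} and Proposition \ref{necklace}.

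(a) The map is bijective on colours, and each $Y(T^t)\to Y'(T^t)$ is a weak equivalence. So $\w_!Y_\bullet(n)_m\to\w_!Y'_\bullet(n)_m$ is a weak equivalence for every $m$. Now take the diagonal.

(b) Each $Y(T)\to Y(T^t)$ is a weak equivalence. So $\theta\colon V_n(Y_\bullet,\Delta[1]_m)\to\w_!Y_\bullet(n)_m$ is a weak equivalence for every $m$. On diagonals we get a weak equivalence
\[
V=\int^{T\in\TT_n}Y(T)\times\Delta[1]^{D(T)}\longrightarrow\w_!Y(n).
\]
It remains to see that $Y(C_n)\to V$ is a weak equivalence. Restriction along the unique morphisms $\iota\colon C_n\to T$ defines a retraction $V\to Y(C_n)$. Replacing every length $t(d)$ by $\min(t(d),\lambda)$, for $\lambda\in\Delta[1]$, commutes with \eqref{push}, and so defines a homotopy $V\times\Delta[1]\to V$. At $\lambda=1$ this is the identity. At $\lambda=0$ it is the retraction, since $(T,y,0)\sim(C_n,\iota^*y,\ast)$.
\end{proof}

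To pass from $Y$ to $Y_0$ we use the following observation.
\begin{itemize}
\item[($*$)] If $\w_!$ sends the initial vertex maps $Y_k\to Y_0$ to weak equivalences, then $\w_!Y_0\to\w_!Y$ is a weak equivalence.
\end{itemize}
Indeed, the degeneracies $Y_0\to Y_k$ are sections of the vertex maps and are the identity on colours. They therefore induce weak equivalences $\w_!Y_0(n)\to\w_!Y_k(n)$, and one takes the diagonal.

\begin{proposition}\label{trivial}
The functor $\w_!$ sends trivial fibrations to weak equivalences.
\end{proposition}

\begin{proof}
We first show that $X\times E_1$ serves as a cylinder for normal $X$. The value of $\eta\times E_1$ at $T$ is $\{0,1\}^T$ if $T$ is a chain, and is empty otherwise. So $\eta\times E_1$ is Segal as a constant preoperad. By Theorem \ref{computation}(b), the operad $\w_!(\eta\times E_1)$ has weakly contractible spaces of unary operations and no operations of higher arity. Hence $\w_!$ sends $\eta\times\{0\}\to\eta\times E_1$ to a trivial cofibration.

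For normal $X$, the map $X\times\{0\}\to X\times E_1$ is, by (E2), a transfinite composite of pushouts of the maps
\[
\partial T\times E_1\cup T\times\{0\}\to T\times E_1.
\]
We have just treated $T=\eta$, and the other maps are via by Proposition \ref{via}(a). By Proposition \ref{cells}, $\w_!X\to\w_!(X\times E_1)$ is a weak equivalence, and hence so is $\w_!$ of the projection. It follows that the two ends of any map $X\times E_1\to X'$ induce the same map $\w_!X\to\w_!X'$ in the homotopy category of $\cOper$.

Now let $p\colon X\to X'$ be a trivial fibration between normal objects. It has a section $s$. Lifting against the normal monomorphism $X\amalg X\to X\times E_1$ gives a map $X\times E_1\to X$ with ends $sp$ and the identity. So $\w_!p$ is invertible in the homotopy category, and is therefore a weak equivalence.

For the general case, apply the small object argument to $\eta\to E_0$, using the maps $\partial T\to T$ with $T\ne\eta$. This gives a normal object $U$ with one colour such that $U\to E_0$ is a trivial fibration. For any $X$, consider the preoperad $Y_k=X\times U^{k+1}$, whose structure maps are projections and diagonals. Every $U(T)$ is nonempty, so the simplicial set $U(T)^{\bullet+1}$ is contractible. By Theorem \ref{computation}(a), $\w_!Y\to\w_!X$ is a weak equivalence. The vertex maps $Y_k\to Y_0$ are trivial fibrations between normal objects, so ($*$) applies. Hence $\w_!(X\times U)\to\w_!X$ is a weak equivalence for every $X$. If $p$ is any trivial fibration, then $p\times U$ is a trivial fibration between normal objects, and the result follows.
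\end{proof}

\begin{corollary}\label{resolution}
For a Reedy fibrant Segal preoperad $Y$ and $n\geq1$, both maps
\[
Y(C_n)\longrightarrow\w_!Y(n)\longleftarrow\w_!Y_0(n)
\]
are weak equivalences.
\end{corollary}

\begin{proof}
The first is a weak equivalence by Theorem \ref{computation}(b). The vertex map $Y_k\to Y_0$ is bijective on colours. For $T\neq\eta$ it has the RLP with respect to $\partial T\to T$, because $Y(T)\to Y(\partial T)$ has the RLP with respect to $\{0\}\to\Delta[k]$. So it is a trivial fibration, and Proposition \ref{trivial} and ($*$) apply.
\end{proof}

\section{The model structure and the Quillen equivalence}\label{s6}

We now apply Corollary \ref{resolution} twice, first to an operad and then to a unital $\infty$-operad.

\begin{proposition}\label{counit}
For a fibrant closed operad $P$, the counit $\w_!\w^*P\to P$ is a weak equivalence.
\end{proposition}

\begin{proof}
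Let $P^{\Delta[k]}$ be the closed operad with the colours of $P$ and with spaces of operations $P(\vec c;c)^{\Delta[k]}$. Define a preoperad by $(\cN P)_k=\w^*(P^{\Delta[k]})$. Then $(\cN P)_0=\w^*P$, and $\cN P(C_n)=P(n)$ because $\W(C_n)=C_n[\Delta[0]]$.

Let $A\subseteq T$ and $K\subseteq L$ be as in Proposition \ref{cells}. That proposition shows that $\cN P(T)\to\cN P(A)$ is a pullback of the sum, over all choices of colours, of the maps
\[
P(\vec c;c)^L\longrightarrow P(\vec c;c)^K\times_{P^-(\vec c;c)^K}P^-(\vec c;c)^L .
\]
Since $P$ is fibrant, these are Kan fibrations, and they are trivial when $A$ is a very inner horn. So $\cN P$ is Reedy fibrant, and $\cN P(-)$ sends via morphisms to trivial fibrations. As $T^e\to T$ is via, $\cN P$ is Segal.

Composing the counits of the operads $P^{\Delta[m]}$ with the evaluation maps gives
\[
\bigl(\w_!\w^*(P^{\Delta[m]})\bigr)_m\longrightarrow(P^{\Delta[m]})_m\longrightarrow P_m .
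\]
These form a map $\varepsilon\colon\w_!\cN P\to P$. Its restriction to $\cN P(C_n)=P(n)$ is the identity, and its restriction to $\w_!\w^*P$ is the counit. By Corollary \ref{resolution}, the first fact shows that $\varepsilon$ is a weak equivalence in each arity, and the second then shows the same for the counit. The counit is also bijective on colours.
\end{proof}

\begin{lemma}\label{key}
Let $f\colon X\to X'$ be a very inner fibration between unital $\infty$-operads which is bijective on colours. If $\w_!f$ is a weak equivalence, then $f$ is a trivial fibration.
\end{lemma}

\begin{proof}
Define a preoperad $\cR X$ as follows. A $k$-simplex of $\cR X(T)$ is a map $T\times E_k\to X$ whose restriction to $\eta\times E_k$, along each edge $\eta\to T$, factors through the projection to $\eta$. Then $\cR X(\eta)=X(\eta)$ and $(\cR X)_0=X$.

Suppose that $A\subseteq T$ contains all the edges of $T$, and let $K\subseteq\Delta[k]$. A lifting problem for $K\to\Delta[k]$ against
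\begin{equation}\label{match}
\cR X(T)\longrightarrow\cR X(A)\times_{\cR X'(A)}\cR X'(T)
\end{equation}
gives one for $A\times E_k\cup T\times E_K\to T\times E_k$ against $f$. Any solution of the second problem solves the first, since the condition on edges already holds on $A\times E_k$. By Proposition \ref{via}, the map \eqref{match} is thus a Kan fibration for $A=\partial T$ with $T\ne\eta$, and a trivial fibration for $A=T^e$. This uses only that $f$ is a very inner fibration. Applying it to the maps from $X$ and $X'$ to the terminal object shows that $\cR X$ and $\cR X'$ are Reedy fibrant and Segal.

The maps in Corollary \ref{resolution} are natural, so the hypothesis on $f$ implies that $\cR X(C_n)\to\cR X'(C_n)$ is a weak equivalence. Cutting a tree $T\neq\eta$ at all its very inner edges yields corollas. By the Segal condition, $\cR X(T)\to\cR X'(T)$ is therefore a weak equivalence for every $T$.

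Write $\mu_T$ for the map \eqref{match} with $A=\partial T$. We show by induction on the size of $T$ that it is a trivial fibration. For $T=\eta$ it is a bijection. For larger $T$, the map $\cR X(\partial T)\to\cR X'(\partial T)$ is, by (E2), a composite of pullbacks of maps $\mu_S$ for smaller trees $S$, hence a trivial fibration. So the projection from the codomain of $\mu_T$ to $\cR X'(T)$ is a trivial fibration. By two-out-of-three, the Kan fibration $\mu_T$ is trivial. In particular it is surjective on vertices, which says that $f$ has the RLP with respect to $\partial T\to T$.
\end{proof}

We use Smith's theorem (\cite[Theorem 1.7]{Be}, \cite[\S A.2.6]{L}) in the following form. Let $F\colon\mathcal E\to\mathcal M$ be a colimit preserving functor from a locally presentable category to a combinatorial model category, and let $\mathcal I$ be a set of maps in $\mathcal E$. Suppose that $F$ sends $\mathcal I$ to cofibrations, and sends the maps with the RLP with respect to $\mathcal I$ to weak equivalences. Then $\mathcal E$ has a combinatorial model structure in which $\mathcal I$ generates the cofibrations, and the weak equivalences are the maps which $F$ sends to weak equivalences. (The remaining hypotheses of Smith's theorem are automatic. This class of maps is accessible, as the inverse image of an accessible class. Its intersection with the cofibrations is saturated, because $F$ sends that intersection to trivial cofibrations.)

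\begin{theorem}\label{main}
There is a combinatorial model structure on $\cdSets$ whose cofibrations are the normal monomorphisms and whose fibrant objects are exactly the unital $\infty$-operads. A map $f$ is a weak equivalence if and only if $\w_!f$ is one, and
\[
\w_!:\cdSets\rightleftarrows\cOper:\w^*
\]
is a Quillen equivalence to the Reedy model structure of Proposition \ref{reedy}.
\end{theorem}

\begin{proof}
By Propositions \ref{cells} and \ref{trivial}, Smith's theorem applies to $\w_!$ and the boundary inclusions. This gives a model structure with the stated cofibrations and weak equivalences, for which $\w_!$ is left Quillen.

Let $P$ be fibrant and let $g\colon X\to\w^*P$ be a map. Its adjoint is the composite of $\w_!g$ with the counit. By Proposition \ref{counit}, $g$ is a weak equivalence if and only if its adjoint is. So the pair is a Quillen equivalence.

It remains to identify the fibrant objects. Via morphisms are trivial cofibrations by Proposition \ref{cells}, so every fibrant object is a unital $\infty$-operad. Conversely, let $X$ be a unital $\infty$-operad. Choose a fibrant replacement $\w_!X\to P$ with the same colours. Its adjoint $X\to\w^*P$ is a weak equivalence, and is bijective on colours. Factor it as
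\[
X\xrightarrow{\;j\;}Z\xrightarrow{\;q\;}\w^*P,
\]
with $j$ via and $q$ a very inner fibration. The object $\w^*P$ is fibrant, so $q$ is a map between unital $\infty$-operads. It is also a weak equivalence and bijective on colours. By Lemma \ref{key} it is a trivial fibration, so $Z$ is fibrant. Since $X$ is a unital $\infty$-operad, $j$ has a retraction. Thus $X$ is a retract of a fibrant object, and is fibrant.
\end{proof}

\begin{remark}
A model structure is determined by its cofibrations and its fibrant objects \cite[Proposition E.1.10]{J}. So the one in Theorem \ref{main} is the unital operadic model structure of \cite{M}. The proof also shows that $\w_!$ preserves and detects all weak equivalences of that structure, with no normality assumption.
\end{remark}

\end{document}
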